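\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
	\newtheorem{theorem}{Theorem}
	\newtheorem{proposition}[theorem]{Proposition}
	\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
	\newtheorem{definition}[theorem]{Definition}
	\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
	\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ot}{$\,\otimes\,$}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Involutions on graded-division algebras via Witt's theorem]
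{Involutions on graded-division simple real algebras via Witt's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16W50, 16W10; secondary 11E04, 16K20.}
\keywords{Division grading; involution; simple real algebra;
quadratic form; Witt's extension theorem.}

\begin{abstract}
We give a short proof of the classification of involutions on
graded-division simple real algebras obtained by Bahturin, Kochetov and
Rodrigo-Escudero. The forty-six cases at the heart of the classification
turn out to be the orbits of pairs of vectors in quadratic and symplectic
spaces over the field of two elements. We also correct one range of degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:Intr}

Gradings on classical simple Lie algebras are usually studied through
associative algebras with involution, whose structure theory leads in turn
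to graded-division algebras. The monograph \cite{EK} carries out this
program over algebraically closed fields. Over the reals there are many more
graded-division algebras. The finite-dimensional simple ones with abelian
grading group were determined in \cite{R16} (see also \cite{BZ}).
Bahturin, Kochetov and Rodrigo-Escudero \cite[Sections 6--9]{BKR} then
classified their involutions, both up to isomorphism and up to equivalence,
and found the type, the signature and a representative of each class.
This theorem is expounded in \cite{R18}, and it is a starting point for the
work on real Lie algebras in \cite{BKRLie,EKR}.

The proof in \cite{BKR} begins with the list of division gradings and goes
through it family by family. In each family a basis of the support is
adjusted until the involution becomes a prescribed tensor product, and
signatures are then computed from the factors. Involutions of the second
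kind on complex gradings need a separate induction.

\medskip

Our purpose is to prove the whole theorem without that list and without
adjusting bases case by case. The main tool is the \emph{multiplier}
$N(X)=\varphi(X)X$ of a homogeneous element. When the components are real
lines, $N$ is central, hence multiplicative, so it is described by a vector
$a$ in a symplectic space $V$ over $\mathbb{F}_2$. When the identity
component is a non-central copy of $\C$, an inner automorphism splits the
components into lines, and the original grading is remembered by a second
vector $j\in V$. We show that equivalence classes correspond exactly to
isometry classes of such marked spaces, which Witt's theorem lists at once.
This replaces the case analysis of \cite[Sections 5--7]{BKR}. For complex
gradings, the induction is replaced by the choice of an element of least
order in a coset. All signatures come from one character sum.
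Besides textbook facts on simple algebras, we use only the theorems of Arf
and Witt and the description of division gradings on the complex algebra
$M_n(\C)$.

Several ingredients are not ours. Lemma \ref{lem:diag}, the distinction
between linear and semilinear action in Lemma \ref{lem:ref}, and the
reduction in Section \ref{sect:Dim4} are taken from \cite{BKR}, and are
reproved here. Refinements by lines come from \cite[Proposition 20]{R16}
and are used in \cite[Section 7]{BKR}. In the simplest families, the vector
$a$ occurs in the proof of \cite[Section 6]{BKR}. The coset in Section
\ref{sect:Complex} appears in a remark that follows the classification in
\cite[Section 8]{BKR}. For a central identity component, equivalence is
expressed through group actions in \cite[Section 5]{EKR}, and the use of
Witt's theorem to find orbits of vectors is of course standard. Reading
signatures from trace forms is due to Lewis and Tignol \cite{LT} and
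Qu\'eguiner \cite{Q}. What we add is the single correspondence of
Theorem \ref{th:equiv}, which covers all the families (1-a)--(2-e), and the
short argument for Theorem \ref{th:complex}. The correspondence also shows
that the class (2-d-6) occurs in degree $4$, whereas \cite{BKR} lists it
from degree $8$ on (Remark \ref{rem:2d6}).

\medskip

Sections \ref{sect:Inv}, \ref{sect:Grad} and \ref{sect:QF} contain the
preliminaries on involutions, gradings and quadratic forms. Components of
dimension $1$, and of dimension $2$ with non-central identity component, are
treated together: up to isomorphism in Section \ref{sect:Iso} and up to
equivalence in Section \ref{sect:Equiv}. Section \ref{sect:Complex} deals
with complex gradings and Section \ref{sect:Dim4} with components of
dimension $4$. The classification is the union of Theorems \ref{th:iso},
\ref{th:equiv}, \ref{th:complex} and \ref{th:dim4}, in which we keep the
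labels of \cite{BKR}. We do not discuss the supplements in
\cite[Sections 10 and 11]{BKR}.

\section{Background on involutions}\label{sect:Inv}

Throughout, $\D$ is a finite-dimensional simple associative real algebra
with center $Z$, and $\dim_Z\D=n^2$. Thus $\D\cong M_d(\mathbb{D})$, where
$d=n$ if $\mathbb{D}$ is $\R$ or $\C$, and $d=n/2$ if $\mathbb{D}=\HH$.
Antiautomorphisms are $\R$-linear, and $\Int(X)$ is the map
$Y\mapsto XYX^{-1}$.

We recall two facts from \cite[\S\S2 and 4]{KMRT}. An involution $\varphi$
is of the \emph{first kind} if it fixes $Z$ pointwise, and of the
\emph{second kind} otherwise. In the first case its symmetric elements form
a space of dimension $n(n\pm1)/2$ over $Z$, that is, $\tr_Z\varphi=\pm n$;
it is \emph{orthogonal} for the sign $+$ and \emph{symplectic} for the sign
$-$. Next, call $\varphi$ \emph{hermitian} if it is orthogonal with
$\mathbb{D}=\R$, symplectic with $\mathbb{D}=\HH$, or of the second kind.
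Such an involution is conjugate to $X\mapsto A\overline{X}{}^TA$ for a
diagonal matrix $A$ with entries $\alpha_r=\pm1$, and its \emph{signature}
is $|\sum_r\alpha_r|$. The maximal signature is $d$.

Let $\tau(X)$ be the trace of left multiplication by $X$, divided by
$\dim_\R\D$. In matrix terms, $\tau(X)=\frac1d\Real\sum_rX_{rr}$.

\begin{lemma}\label{lem:trace}
If $\varphi$ is hermitian of signature $s$, then the real quadratic form
$\tau(\varphi(X)X)$ has signature $s^2\dim_\R\mathbb{D}$. The form
$\tau(X^2)$ has signature $n$ on $M_n(\R)$ and $-n$ on $M_{n/2}(\HH)$.
\end{lemma}

\begin{proof}
Up to the factor $1/d$, the forms are
$\sum\alpha_r\alpha_{r'}|X_{rr'}|^2$ and $\sum\Real(X_{rr'}X_{r'r})$.
In the second one, the entries off the diagonal contribute a hyperbolic
form, and each diagonal entry contributes $1$ or $1-3$.
\end{proof}

\section{Background on gradings}\label{sect:Grad}

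All grading groups are abelian. We fix a \emph{division grading}
$\Gamma:\D=\bigoplus_{t\in T}\D_t$, so $\D_u\D_v\subseteq\D_{uv}$ and all
nonzero homogeneous elements are invertible. Here $T$ is the support, which
is a finite group. We put $T_{[l]}=\{t\mid t^l=e\}$,
$T^{[l]}=\{t^l\mid t\in T\}$, and $\D_H=\bigoplus_{t\in H}\D_t$ for
$H\subseteq T$. The identity component $\D_e$ is isomorphic to $\R$, $\C$ or
$\HH$, and $\D_t=\D_eX$ whenever $0\ne X\in\D_t$. The center is graded.
So if $Z=\C$ and $Z\not\subseteq\D_e$, then $i$ is homogeneous, and its
degree, which we call $f$, has order $2$.

From now on antiautomorphisms are required to preserve each $\D_t$.
Two pairs $(\Gamma,\varphi)$ and $(\Gamma',\varphi')$ are \emph{equivalent}
if there is an isomorphism of algebras that intertwines $\varphi$ with
$\varphi'$ and maps each component onto a component. They are
\emph{isomorphic} if this can be done preserving degrees.

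If $\D_e\subseteq Z$, the relations $XY=\beta(u,v)YX$ ($X\in\D_u$,
$Y\in\D_v$) define a map $\beta:T\times T\to\D_e^\times$. It is an
\emph{alternating bicharacter}: it is multiplicative in each variable, and
$\beta(t,t)=1$. Its radical $\rad\beta=\{u\mid\beta(u,\cdot)=1\}$ is the
support of $Z$. If $\D_e=\R$, the values of $\beta$ are $\pm1$.
A \emph{quadratic form with polarization} $\beta$ is a map
$\eta:T\to\{\pm1\}$ such that
\begin{equation}\label{eq:polar}
\eta(uv)=\eta(u)\eta(v)\beta(u,v).
\end{equation}
Note that this implies $\eta(t^2)=1$ for all $t$.

\begin{lemma}\label{lem:diag}
Let $\D_e\subseteq Z$. The $\D_e$-linear antiautomorphisms are the maps
$X\mapsto\eta(t)X$ $(X\in\D_t)$, where $\eta$ is a quadratic form with
polarization $\beta$. They are involutions, and no two of them are
isomorphic. If $\D_e=\C$, they can exist only when $T=T_{[2]}$.
\end{lemma}

\begin{proof}
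A $\D_e$-linear bijection that preserves degrees acts on $\D_t$ by a scalar
$\eta(t)$, which is invariant under isomorphism if it is real. It reverses
products if and only if $\eta(uv)=\eta(u)\eta(v)\beta(v,u)$. In that case
$\beta$ is symmetric, so its values are $\pm1$ and $\eta^2$ is a character.
If $\D_e=\R$, this character is positive, hence trivial. If $\D_e=\C$, then
$\rad\beta=\{e\}$, so $T=T_{[2]}$ and $\eta(t)^2=\eta(t^2)=1$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $\D_e\subseteq Z$, and let $\varphi$ be an involution whose fixed field
in $\D_e$ is $\R$. For $t\in T_{[2]}$ and $0\ne X\in\D_t$, the element
$\varphi(X)X$ is real, and its sign defines a character $\chi(t)$ of
$T_{[2]}$. If $\varphi$ is hermitian, its signature is
$d\sqrt{|T_{[2]}|/|T|}$ when $\chi=1$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The element $\varphi(X)X$ lies in $\D_e$ and is symmetric, so it is real.
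Replacing $X$ by $zX$ multiplies it by $|z|^2$. It is multiplicative in $X$,
being central. Now $\tau$ vanishes on $\D_t$ for $t\ne e$. Hence, for the
form $\tau(\varphi(X)X)$, the components $\D_t$ and $\D_u$ are orthogonal
unless $tu=e$. The sums $\D_t\oplus\D_{t^{-1}}$ with $t^2\ne e$ thus have
signature $0$, while $\D_t$ is definite of sign $\chi(t)$ if $t^2=e$.
By Lemma \ref{lem:trace}, the signature $s$ satisfies
$s^2\dim\mathbb{D}=\dim\D_e\sum_{t\in T_{[2]}}\chi(t)$.
It remains to use $d^2\dim\mathbb{D}=|T|\dim\D_e$.
\end{proof}

Suppose next that $\D_e=\R\oplus\R J$ is not central, where $J^2=-1$. We call
this the \emph{non-complex case}. Each component commutes or anticommutes
with $J$, and those that commute are indexed by a subgroup $K$ of index $2$.
We view $\D_t$ as a complex line, with $\D_e$ acting on the left.
An antiautomorphism satisfies $\varphi(J)=\epsilon J$ with $\epsilon=\pm1$.
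From $\varphi(zX)=\varphi(X)\varphi(z)$ we see that
\begin{equation}\label{eq:linear}
\parbox{0.82\textwidth}{$\varphi$ is linear on $\D_t$ if $\epsilon=+1$ and
$t\in K$, or if $\epsilon=-1$ and $t\notin K$; it is conjugate-linear on the
other components.}
\end{equation}
Recall that a conjugate-linear bijection of a complex line has two real
eigenlines, with opposite eigenvalues. A \emph{proper refinement} of
$\Gamma$ is a grading whose components are real lines, each inside some
$\D_t$; we regard it as a set of lines. It is \emph{compatible} with
$\varphi$ if $\varphi$ preserves each line.

\begin{lemma}\label{lem:ref}
In the non-complex case, fix $g\in T\setminus K$.
\begin{enumerate}
\item For $0\ne X\in\D_g$, the automorphism $\Int(X)$ has order $2$, and its
eigenlines in the $\D_t$ form a proper refinement $\Gamma_X$, with support
$T\times\ZZ_2$. Every proper refinement is of this form, and any two are
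conjugate under $\Int(z)$ for some $z\in\D_e$ with $|z|=1$.
\item An antiautomorphism with $\epsilon=+1$ is an involution, and is
compatible with exactly one proper refinement.
\item An involution with $\epsilon=-1$ is compatible with all proper
refinements, and commutes with the above maps $\Int(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Int(X)$ is conjugate-linear on each $\D_t$, so its square acts
there as a positive number. These numbers form a character of the finite
group $T$, so they equal $1$. Thus $\Gamma_X$ is a grading. A proper
refinement contains a line $\R X\subseteq\D_g$. Since its grading group is
abelian, $\Int(X)$ preserves all its lines, so it is $\Gamma_X$. Finally,
$\Int(z)(X)=z^2X$.

(2), (3) We have $\varphi\Int(X)\varphi^{-1}=\Int(\varphi(X))^{-1}$. Hence
$\varphi$ is compatible with $\Gamma_X$ if and only if $\varphi(X)\in\R X$.
If $\epsilon=+1$, then by \eqref{eq:linear} $\varphi$ has just two eigenlines
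in $\D_g$. They have the form $\R X$ and $\R JX$, so they belong to the same
refinement, and Lemma \ref{lem:diag} applied to it gives
$\varphi^2=\mathrm{id}$. An involution with $\epsilon=-1$ is linear on
$\D_g$, so it is $\pm\mathrm{id}$ there. It commutes with $\Int(z)$ because
$\varphi(z)=z^{-1}$.
\end{proof}

In (3), the antiautomorphism $\Int(z)\varphi$ acts on $\D_g$ as $\pm z^2$,
so it is not an involution unless $z^4=1$.

\section{Quadratic forms}\label{sect:QF}

The \emph{Arf invariant} of a function with values $\pm1$ on a finite set is
the sign of the sum of its values. Let $K$ have index $2$ in $T$ and let
$g\in T\setminus K$. A map $\omega:T\setminus K\to\{\pm1\}$ is \emph{nice},
with polarization $\beta$, if $\omega_g(k):=\omega(gk)\omega(g)$ is a
quadratic form on $K$ with polarization $\beta$. Since
$\omega_{gk}=\omega_g\,\beta(k,\cdot)$, this does not depend on $g$. Nor does
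$\omega_g(k)$ for $k\in\rad\beta$; we denote this value by $\omega(k)$.

Now let $V$ be a finite vector space over $\mathbb{F}_2$, written additively,
with a nondegenerate alternating bicharacter $\beta$. It has a
\emph{symplectic basis} $x_1,y_1,\dots,x_m,y_m$, for which
$\beta(x_r,y_r)=-1$ and the planes $\langle x_r,y_r\rangle$ are mutually
orthogonal. A quadratic form $q$ with polarization $\beta$ is determined by
its values on a basis, and these are arbitrary. Summing plane by plane gives
\begin{equation}\label{eq:arf}
\sum_{v\in V}q(v)=2^m\Arf(q),\qquad
\Arf(q)=(-1)^{\#\{r\,\mid\,q(x_r)=q(y_r)=-1\}}.
\end{equation}
We use the following classical result; see \cite{Arf} and
\cite[Theorem 7.4 and Chapter 11]{Taylor}.

\begin{theorem}[Arf, Witt]\label{th:witt}
Up to isometry, $(V,\beta)$ is determined by $m$, and $(V,q)$ by $m$ and
$\Arf(q)$. In either space, every isometry between two subspaces extends to
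an isometry of $V$.
\end{theorem}

\begin{definition}\label{def:marked}
A \emph{marked space} is a space $(V,\beta)$ as above with two vectors $a$
and $j$, assigned to one of three cases.
\begin{itemize}
\item[(R)] A quadratic form $q$ with polarization $\beta$ is given, and
$\beta(a,j)=-q(j)$ if $j\ne0$.
\item[(C)] A quadratic form $q$ with polarization $\beta$ is given, and
$\beta(a,j)=1$.
\item[(U)] There are no further data.
\end{itemize}
Isomorphisms are the isometries that preserve $a$ and $j$. If $j\ne0$, we put
$\epsilon=q(j)$ in cases (R) and (C), and $\epsilon=-\beta(a,j)$ in cases (R)
and (U).
\end{definition}

\begin{table}[t]
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{ccc|lcl|lcl}
\hline
&&&\multicolumn{3}{c|}{$\Arf(q)=+1$}&\multicolumn{3}{c}{$\Arf(q)=-1$}\\
case&$\epsilon$&$a$&class&$m\ge$&representative&class&$m\ge$&representative\\
\hline
(R)&   &$0$&1-a-1&0&               &1-b-1&1&\\
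   &   &$+$&1-a-2&1&               &1-b-2&2&1-a-2\ot1-b-1\\
   &   &$-$&1-b-3&1&               &1-a-3&1&\\
\cline{2-9}
   &$+$&$+$&2-a-1&1&               &2-b-1&2&2-b-2\ot1-a-3\\
   &$+$&$-$&2-b-2&1&               &2-a-2&2&2-a-1\ot1-a-3\\
\cline{2-9}
   &$-$&$0$&2-a-3&1&               &2-b-3&1&\\
   &$-$&$j$&2-b-5&1&               &2-a-5&1&\\
   &$-$&$+$&2-a-4&2&2-a-3\ot1-a-2  &2-b-4&2&2-b-3\ot1-a-2\\
   &$-$&$-$&2-b-6&2&2-b-5\ot1-a-2  &2-a-6&2&2-a-5\ot1-a-2\\
\hline
(C)&   &$0$&1-c-3&0&               &1-c-4&1&1-a-3\ot1-c-3\\
   &   &$+$&1-d-1&1&               &1-d-2&2&1-a-3\ot1-d-1\\
   &   &$-$&1-d-3&1&               &1-d-4&1&\\
\cline{2-9}
   &$+$&$0$&2-c-2&1&2-a-1\ot1-c-3  &2-c-3&2&2-a-1\ot1-a-3\ot1-c-3\\
   &$+$&$j$&2-e-1&1&               &2-e-2&2&2-e-1\ot1-a-3\\
   &$+$&$+$&2-d-1&2&2-a-1\ot1-d-1  &2-d-2&3&2-a-1\ot1-a-3\ot1-d-1\\
   &$+$&$-$&2-d-3&2&2-a-1\ot1-d-3  &2-d-4&2&2-a-1\ot1-d-4\\
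\cline{2-9}
   &$-$&$0$&2-c-7&1&2-a-3\ot1-c-3  &2-c-8&1&2-a-5\ot1-c-3\\
   &$-$&$j$&2-e-3&1&               &2-e-4&1&\\
   &$-$&$+$&2-d-5&2&2-a-3\ot1-d-1  &2-d-6&2&2-a-5\ot1-d-1\\
   &$-$&$-$&2-d-7&2&2-a-3\ot1-d-3  &2-d-8&2&2-a-3\ot1-d-4\\
\hline
\end{tabular}

\medskip

\begin{tabular}{ccc|lcl}
\hline
case&$\epsilon$&$a$&class&$m\ge$&representative\\
\hline
(U)&   &$0$&1-c-1&0&\\
   &   &$*$&1-c-2&1&1-a-2\ot1-c-1\\
   &$+$&$*$&2-c-1&1&2-a-1\ot1-c-1\\
   &$-$&$0$&2-c-4&1&2-a-3\ot1-c-1\\
   &$-$&$j$&2-c-5&1&2-a-5\ot1-c-1\\
   &$-$&$*$&2-c-6&2&2-a-3\ot1-a-2\ot1-c-1\\
\hline
\end{tabular}

\medskip

\caption{Marked spaces of dimension $2m$. A blank under $\epsilon$ means
$j=0$. Under $a$, the symbols $+$, $-$, $*$ mean that $a\notin\{0,j\}$, and a
sign is the value of $q(a)$. Representatives are explained in
Theorem \ref{th:equiv}.}
\label{tab}
\end{table}

\begin{proposition}\label{prop:marked}
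For each $m$, the isomorphism classes of marked spaces of dimension $2m$ are
the entries of Table \ref{tab} whose bound on $m$ is satisfied.
\end{proposition}

\begin{proof}
A row records the linear relations between $a$ and $j$ and the restriction of
the forms to their span, and the rows are all the possibilities that
Definition \ref{def:marked} allows. By Theorem \ref{th:witt}, the row, $m$
and $\Arf(q)$ (where $q$ is given) are a complete set of invariants.

For existence, the nonzero marked vectors can be placed in a symplectic basis
in one of four ways: there are none; the only one is $x_1$;
$(j,a)=(x_1,y_1)$; or $(j,a)=(x_1,x_2)$. These require $m\ge0,1,1,2$,
respectively. The row prescribes $q$ on the marked vectors and leaves it free
on the rest of the basis; in the third situation it prescribes $q(j)=+1$.
By \eqref{eq:arf}, giving the value $+1$ to the free vectors yields
$\Arf(q)=+1$. Likewise, $\Arf(q)=-1$ can be achieved if and only if some
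plane $\langle x_r,y_r\rangle$ has no marked basis vector with $q=+1$.
These are the bounds in the table.
\end{proof}

\section{Involutions and quadratic forms}\label{sect:Iso}

In this section and the next, either $\D_e=\R$, and then we put $K=T$, or we
are in the non-complex case. In both situations $\D_e$ is central in $\D_K$,
and $\beta$ denotes the bicharacter on $K$ given by the commutation relations
in $\D_K$. By \eqref{eq:linear}, an involution $\varphi$ determines a sign
function, $\eta$ or $\omega$:
\begin{align*}
\varphi|_{\D_t}&=\eta(t)\,\mathrm{id}\quad(t\in K)
	&&\text{if $\D_e=\R$ or $\epsilon=+1$;}\\
\varphi|_{\D_t}&=\omega(t)\,\mathrm{id}\quad(t\in T\setminus K)
	&&\text{if $\epsilon=-1$.}
\end{align*}

\begin{theorem}\label{th:iso}
For a fixed $\Gamma$, the sign function gives a bijection from the
isomorphism classes of involutions onto:
\begin{enumerate}
\item the quadratic forms $\eta$ on $T$ with polarization $\beta$,
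if $\D_e=\R$;
\item the quadratic forms $\eta$ on $K$ with polarization $\beta$ and
$\eta(g^2)=1$, for $\epsilon=+1$;
\item the nice maps $\omega$ on $T\setminus K$ with polarization $\beta$ and
$\omega(g^2)=1$, for $\epsilon=-1$.
\end{enumerate}
Here $g$ is any element of $T\setminus K$. The condition on $g^2$ is void
unless $K=T_{[2]}$, and in that case $g^2=f$.
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lem:diag}. In the non-complex case, $\epsilon$ and the
sign function are clearly invariants. Fix $0\ne X\in\D_g$. The support of
$\Gamma_X$ is $T\times\langle h\rangle$, where $T$ is the support of the
centralizer of $X$ and $h$ is the degree of $J$. So the bicharacter of
$\Gamma_X$ is
\[
\tilde\beta(kg^rh^s,\,k'g^{r'}h^{s'})=\beta(k,k')(-1)^{rs'+r's}
\qquad(k,k'\in K).
\]
Its values are $\pm1$, so $T^{[2]}$ lies in the support of $Z$ and hence in
$\rad\beta$. In particular $T_{[2]}$ has index at most $2$, which gives the
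last assertion. The quadratic forms with polarization $\tilde\beta$ are
\[
\tilde\eta(kg^rh^s)=\eta_0(k)\,\delta^r\epsilon^s(-1)^{rs},
\]
where $\delta,\epsilon\in\{\pm1\}$ and $\eta_0$ is a quadratic form on $K$
with polarization $\beta$ and $\eta_0(g^2)=1$; this last condition is what
makes the formula well defined. By Lemmas \ref{lem:diag} and \ref{lem:ref},
each $\tilde\eta$ defines an involution, and every involution is isomorphic
to one of these.

If $\epsilon=-1$, then $\omega(gk)=\delta\eta_0(k)$, and the pairs
$(\delta,\eta_0)$ correspond bijectively to the nice maps in (3). If
$\epsilon=+1$, then $\eta=\eta_0$, and $\delta$ is immaterial. Indeed,
$\Int(1+J)$ fixes $\D_K$ pointwise and sends $X$ to $JX$, so conjugation by
it replaces $\delta$ with $\tilde\eta(gh)=-\delta$.
\end{proof}

\begin{remark}
The tuples that label the isomorphism classes in \cite{BKR} consist of the
invariants of $\Gamma$ found in \cite{R16}, followed by the invariant of
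$\varphi$ given here. The same holds in Sections \ref{sect:Complex} and
\ref{sect:Dim4}. (For complex gradings, the bicharacter is an invariant of
the real graded algebra only up to conjugation, as noted in \cite{R20}.)
\end{remark}

\section{Classification in the one-dimensional and
two-dimensional non-complex cases}\label{sect:Equiv}

We attach a marked space to $(\Gamma,\varphi)$. It will belong to case (R) if
$Z=\R$, to case (C) if $Z=\C$ and $\varphi$ is of the first kind, and to case
(U) if $\varphi$ is of the second kind.

Let $\tilde\Gamma$ be $\Gamma$ if $\D_e=\R$, and a compatible proper
refinement otherwise. Any two $\tilde\Gamma$-homogeneous elements commute or
anticommute, so their squares are central and lie in $\R\cup\R i$. Those with
$X^2\in\{\pm1,\pm i\}$ form a finite group $P$, which contains two elements
of each line of $\tilde\Gamma$. The group $P\cap Z$ is $\{\pm1\}$ or
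$\{\pm1,\pm i\}$. Put
\[
V=P/(P\cap Z),
\]
and write $[X]$ for the class of $X$. This is a vector space over
$\mathbb{F}_2$, on which the commutator induces a nondegenerate alternating
bicharacter, again denoted by $\beta$. Representatives of the classes form a
$Z$-basis of $\D$. Hence $\dim V=2m$ with $n=2^m$. In cases (R) and (C), the
equation $\varphi(X)=q([X])X$ defines a quadratic form $q$ with polarization
$\beta$, by Lemma \ref{lem:diag}.

For $X\in P$, the multiplier $N(X)=\varphi(X)X=\pm X^2$ is central, so
$N:P\to P\cap Z$ is a homomorphism. In cases (R) and (U), $N$ is trivial on
$P\cap Z$, and its values are real because they are symmetric. In case (C),
$N^2$ has these two properties. So there is a unique $a\in V$ such that
\begin{equation}\label{eq:a}
\beta(a,[X])=
\begin{cases}
N(X)&\text{in cases (R) and (U),}\\
N(X)^2&\text{in case (C).}
\end{cases}
\end{equation}
Finally, let $j=0$ if $\D_e=\R$, and $j=[J]\ne0$ otherwise. Since
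$N(J)=-\epsilon$, we have obtained a marked space, and the two meanings of
$\epsilon$ agree.

By \eqref{eq:a}, after multiplying by $i$ if necessary, each $v\in V$ has a
representative $X_v\in P$ such that
\begin{equation}\label{eq:normal}
\begin{array}{lll}
\text{(R)}&\varphi(X_v)=q(v)X_v,&X_v^2=q(v)\beta(a,v);\\[2pt]
\text{(C)}&\varphi(X_v)=q(v)X_v,&X_v^2=1\text{ if }\beta(a,v)=1,\quad
	X_v^2=i\text{ otherwise};\\[2pt]
\text{(U)}&\varphi(X_v)=X_v,&X_v^2=\beta(a,v).
\end{array}
\end{equation}

\begin{example}\label{ex:transpose}
In case (R), take a plane with $q(x_1)=q(y_1)=1$ and $a=j=0$. Then
$X_{x_1}$ and $X_{y_1}$ are anticommuting symmetric elements of square $1$.
This is $M_2(\R)$, graded by $\ZZ_2^2$, with the transpose $\varphi_*$.
\end{example}

To locate a pair in the table we use the remaining notation of \cite{BKR}.
If $T=T_{[2]}$, the sign of $X^2$ for $0\ne X\in\D_t$ is called $\mu(t)$ when
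$\D_e=\R$, and $\nu(t)$ when $t\notin K$. The set $\rad'(\beta)$ is the
radical of $\beta$ on $K_{[2]}$, with $e$ and $f$ removed.

\begin{theorem}\label{th:equiv}
Suppose that $\D_e=\R$ or that $\D_e\cong\C$ is not central.
\begin{enumerate}
\item The construction above is a bijection from the equivalence classes of
pairs $(\Gamma,\varphi)$ onto the isomorphism classes of marked spaces.
So the classes of degree $n=2^m$ are those in Table \ref{tab}.
\item In cases \textup{(R)} and \textup{(C)}, $\varphi$ is orthogonal if
$\Arf(q)=+1$ and symplectic if $\Arf(q)=-1$. In case \textup{(R)}, $\D$ is
$M_n(\R)$ if $q(a)=\Arf(q)$ and $M_{n/2}(\HH)$ otherwise. A hermitian
involution has maximal signature if $a=0$, and signature $0$ if $a\ne0$.
\item The class is read from the sign function $\theta$ (that is, $\eta$ or
$\omega$) as follows.
\begin{enumerate}
\item If $Z=\C$, then $\varphi(i)=\theta(f)i$. In cases \textup{(R)} and
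\textup{(C)}, $\Arf(q)=\Arf(\theta)$.
\item In cases \textup{(R)} and \textup{(U)}, $T=T_{[2]}$. If $\D_e=\R$, then
$a=0$ means $\eta=\mu$. If $\epsilon=-1$, then $a=0$ means $\omega=\nu$, and
$a=j$ means $\omega=-\nu$.
\item In case \textup{(C)}, $a=0$ means $T=T_{[2]}$, and $a=j\ne0$ means
$K=T_{[2]}\ne T$. If $a\notin\{0,j\}$, then $q(a)$ is the value on
$\rad'(\beta)$ of $\eta$, or of $\omega_g$ for any
$g\in T_{[2]}\setminus K$.
\end{enumerate}
\item Where the table shows no representative, the member of least degree is
$\R$, $\C$ or a quaternion algebra over $Z$, presented by \eqref{eq:normal}.
In the other classes it is the indicated tensor product of these.
The remaining members are obtained by tensoring with copies of
$(M_2(\R),\varphi_*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:ref}, $\tilde\Gamma$ is unique up to an automorphism of
$(\Gamma,\varphi)$. An equivalence maps $\D_e$ to $\D'_e$ and compatible
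refinements to compatible refinements. So the marked space depends only on
the equivalence class.

Let $v$ run through a basis of $V$. The ordered monomials in the $X_v$ form a
$Z$-basis of $\D$. Hence $\D$ and $\varphi$ are determined by
\eqref{eq:normal} and the relations $X_vX_w=\beta(v,w)X_wX_v$. The group $P$
is generated by the $X_v$ and $P\cap Z$. If $j\ne0$, then $\pm J$ are the only
elements of $P$ of class $j$ and square $-1$, so $j$ determines $\D_e$.
The components of $\Gamma$ are the spaces $\D_eX$ with $X\in P$. Therefore an
isomorphism $v\mapsto v'$ of marked spaces lifts to an equivalence
$X_v\mapsto X'_{v'}$.

Conversely, given a marked space, impose the same relations for a symplectic
basis. They define a tensor product $\D$ of $m$ quaternion algebras over $Z$,
which is simple, and an involution $\varphi$ of the required kind. Let $P$ be
generated by the $X_v$ together with $-1$ if $Z=\R$, or $i$ if $Z=\C$. The
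lines $\R X$, $X\in P$, form a division grading by the abelian group
$P/\{\pm1\}$. It gives back $\beta$, $q$ and $a$, as one sees on the basis.
If $j\ne0$, Definition \ref{def:marked} and \eqref{eq:normal} give $X_j^2=-1$
in case (R), and $X_j^2=\pm1$ in the other cases. So there is $J\in P$ of
class $j$ with $J^2=-1$. The spaces $(\R\oplus\R J)X$ then form a division
grading by $P/\langle J\rangle$ with the given marked space.

(2) By \eqref{eq:arf}, $\tr_Z\varphi=\sum_vq(v)=n\Arf(q)$. In case (R), the
signature of $\tau(X^2)$ is
\[
\sum_vq(v)\beta(a,v)=q(a)\sum_vq(a+v)=n\,q(a)\Arf(q),
\]
so Lemma \ref{lem:trace} identifies $\D$. In cases (R) and (U), the squares
$X^2=\pm N(X)$ are real, so the supports of $\tilde\Gamma$ and $\Gamma$ are
elementary $2$-groups. Now apply Lemma \ref{lem:sign} to $\tilde\Gamma$,
for which $\chi$ is $\beta(a,\cdot)$.

(3a) The first claim is clear for $\eta$; for $\omega$, apply $\varphi$ to
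$iX$ with $X\in\D_g$. Conjugate-linear maps have real trace zero, so by
\eqref{eq:linear} the real trace of $\varphi$ is $\dim\D_e$ times the sum of
the values of $\theta$. Compare this with $\tr_Z\varphi$.

(3b) For $X\in P\cap\D_t$, the multiplier is $\eta(t)\mu(t)$ if $\D_e=\R$, and
$\omega(t)\nu(t)$ if $\epsilon=-1$ and $t\notin K$. The condition $t\notin K$
means $[X]\notin j^\perp$. The only characters of $V$ that are constant
outside $j^\perp$ are $1$ and $\beta(j,\cdot)$.

(3c) By \eqref{eq:a}, $X^2$ is real if and only if $[X]\in a^\perp$. Thus
$T_{[2]}$ and $K$ are the sets of degrees of the elements over $a^\perp$ and
$j^\perp$, which gives the first two claims. The radical of
$\langle a,j\rangle^\perp$ is $\langle a,j\rangle$, and the elements over
$\langle j\rangle$ have degree $e$ or $f$. So, if $a\notin\{0,j\}$, then
$\rad'(\beta)$ consists of the degrees of the elements over $a$, on which
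$\varphi$ acts as $q(a)$. This settles the claim for $\eta$. The degree $g$
comes from some $w\in a^\perp$, and the value of $\omega_g$ is
$q(w+a)q(w)=q(a)$.

(4) Consider a tensor product of two pairs, the first in case (R) and at
least one with $j=0$. We have $N(X\otimes Y)=N(X)N(Y)$. So its marked space is
the orthogonal sum $V_1\perp V_2$, with $j=j_1+j_2$ and $a=a_1+a_2$, except
that $a=a_2$ in case (C). Since $\Arf(q)$ and $q(a)$ are multiplicative under
orthogonal sums, each product lies in the class shown, and tensoring with
Example \ref{ex:transpose} only raises $m$ by one.
\end{proof}

Parts (2) and (3) turn the entries of Table \ref{tab} into the items of
\cite[Sections 6 and 7]{BKR} that bear the same labels. The first digit is
$\dim\D_e$, and the letter gives the family of the grading: a for $M_n(\R)$,
b for $M_{n/2}(\HH)$, and c, d, e for $M_n(\C)$. Among the last three, c means
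$T=T_{[2]}$ and e means $K=T_{[2]}\ne T$.

\begin{remark}\label{rem:2d6}
The bounds agree with those in the arXiv version of \cite{BKR} (dated
12 February 2018), except that (2-d-6) is listed there only for $n\ge8$.
The case $n=4$ can be seen directly. Grade $M_2(\R)$ by $\langle g\rangle
\cong\ZZ_2$ with identity component $\C$, and give it its symplectic
involution, which is $-1$ on $J$ and in degree $g$. Tensor it with the member
$M_2(\C)$ of (1-d-1), whose form $\eta$ has $\Arf(\eta)=+1$ and equals $+1$ on
$\rad'(\beta)$. The product has $\omega(gk)=-\eta(k)$. So $\omega_g=\eta$ and
$\Arf(\omega)=-1$, which are the conditions for (2-d-6).
\end{remark}

\section{Classification in the two-dimensional complex case}
\label{sect:Complex}

\begin{example}\label{ex:pauli}
Let $\zeta=e^{2\pi i/l}$. The complex algebra $M_l(\C)$ has generators $X,Y$
with relations $X^l=Y^l=1$ and $XY=\zeta YX$. The complex lines spanned by
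the monomials form the \emph{Pauli grading} by $\ZZ_l^2$. It has two
involutions of the second kind given by
\[
\varphi_l:X\mapsto X,\ Y\mapsto Y;\qquad
\phi_l:X\mapsto\zeta X,\ Y\mapsto Y.
\]
The character $\chi$ of Lemma \ref{lem:sign} is trivial for $\varphi_l$.
For $\phi_l$ with $l$ even, it is $-1$ on the degree of $X^{l/2}$ and $+1$ on
the degree of $Y^{l/2}$.
\end{example}

In this section $\D_e=Z=\C$, so $\beta$ is nondegenerate, and tensor products
are taken over $\C$. We use \cite[Theorem 2.15]{EK}: the support has the form
$T\cong\ZZ_{l_1}^2\times\dots\times\ZZ_{l_r}^2$, and $\D$ is equivalent over
$\C$ to $M_{l_1}(\C)\otimes\dots\otimes M_{l_r}(\C)$ with the product of the
Pauli gradings.

For an involution of the second kind, let $S=\ker\chi\subseteq T_{[2]}$.
Each $\D_t$ is spanned by a symmetric element, so $S$ consists of the
$t\in T_{[2]}$ for which $\D_t$ contains a symmetric element of square $1$.
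Let $p$ be the least integer $p\ge0$ such that
\[
T_{[2]}\cap T^{[2^p]}\subseteq S.
\]
These are the invariants $S$ and $p$ of \cite[Section 8]{BKR}.

\begin{theorem}\label{th:complex}
Let $\D_e=Z=\C$. Then every antiautomorphism is an involution.
\begin{enumerate}
\item Involutions of the first kind exist if and only if $T=T_{[2]}$. Their
isomorphism classes correspond to the quadratic forms $\eta$ with
polarization $\beta$. In degree $n=2^m$, the equivalence classes are
\textup{(2-f-1-1)}, orthogonal, with $\Arf(\eta)=+1$ and $m\ge0$, and
\textup{(2-f-1-2)}, symplectic, with $\Arf(\eta)=-1$ and $m\ge1$. The first is
represented by a tensor power of the transpose on $M_2(\C)$. For the second,
replace one factor by the symplectic involution.
\item The isomorphism classes of involutions of the second kind correspond
bijectively to the subgroups $S\subseteq T_{[2]}$ of index at most $2$.
\item Their equivalence classes \textup{(2-f-2-$p$)} are determined by $p$ and
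the isomorphism class of $T$. The possible values are $p=0$, with signature
$\sqrt{|T_{[2]}|}$, and those $p\ge1$ for which $\ZZ_{2^p}$ is a direct factor
of $T$, with signature $0$. Representatives are tensor products of factors
$\varphi_l$ and $\phi_l$. For such a product, $2^p$ is the largest power of
$2$ that divides the index of a factor $\phi_l$, or $1$ if there is no such
factor.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first two claims follow from Lemma \ref{lem:diag}, and the type is
given by $\tr_\C\varphi=\sum_t\eta(t)$. An isometry $(T,\eta)\to(T',\eta')$
lifts to an equivalence: choose generators of square $1$ over corresponding
bases. The rest follows from Theorem \ref{th:witt} and \eqref{eq:arf}.

(2) We identify $T$ with its dual by means of $\beta$, so that
$T_{[l]}^\perp=T^{[l]}$. Let $\psi$ correspond to
$\varphi_{l_1}\otimes\dots\otimes\varphi_{l_r}$; it has $\chi=1$. A $\C$-linear
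automorphism that preserves degrees acts through a character of $T$, so it is
$\Int(X_u)$ with $0\ne X_u\in\D_u$. Hence the conjugate-linear
antiautomorphisms are the maps $\psi_u=\Int(X_u)\psi$. From
$\psi\Int(X_w)=\Int(X_w)^{-1}\psi$ we get
\[
\psi_u^2=\mathrm{id},\qquad\Int(X_w)\,\psi_u\Int(X_w)^{-1}=\psi_{uw^2}.
\]
The character $\chi$ of $\psi_u$ is the restriction of $\beta(u,\cdot)$ to
$T_{[2]}$. Every character arises in this way, and it determines the coset
$uT^{[2]}$. So $\chi$, or equivalently $S$, is a complete invariant, even for
$\C$-linear isomorphisms.

(3) The number $p$ is invariant under equivalence, and the signatures are
given by Lemma \ref{lem:sign}. If $p=0$, the involution is isomorphic to
$\psi$ by (2). Suppose that $\psi_u$ has $p\ge1$, and put $l=2^p$. The
annihilator of $T_{[2]}\cap T^{[2^k]}$ is $T^{[2]}T_{[2^k]}$. Hence the coset
$uT^{[2]}$ meets $T_{[l]}$ but not $T_{[l/2]}$, and we may assume that
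$u^l=e$. Then $u^{l/2}\notin T^{[l]}$, since $u^{l/2}=w^l$ would give
$uw^{-2}\in T_{[l/2]}$. So there is $v\in T_{[l]}$ with
$\beta(v,u)^{l/2}\ne1$. After replacing $v$ by a power, we have
$\beta(v,u)=e^{2\pi i/l}$.

Now $\beta$ is nondegenerate on $H=\langle v,u\rangle\cong\ZZ_l^2$. Therefore
$T=H\times H^\perp$ and $\D=\D_H\otimes\D_{H^\perp}$, where $\D_H$ is
$M_l(\C)$ with its Pauli grading, $\deg X=v$ and $\deg Y=u$. The character
$\chi=\beta(u,\cdot)$ agrees on $H_{[2]}$ with that of $\phi_l$, and it is
trivial on $(H^\perp)_{[2]}$. Applying (2) to both factors, we find that
$\psi_u$ is equivalent to
$\phi_l\otimes\varphi_{l'_1}\otimes\dots\otimes\varphi_{l'_s}$, where
$H^\perp\cong\ZZ_{l'_1}^2\times\dots\times\ZZ_{l'_s}^2$. This last group is
determined up to isomorphism by $T$ and $l$, so the class depends only on $T$
and $p$.

Finally, the invariant $p$ of a tensor product is the maximum over its
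factors. By Example \ref{ex:pauli}, it is $0$ for $\varphi_l$ and the $2$-adic
valuation of $l$ for $\phi_l$. In particular, all the stated values occur.
\end{proof}

\section{Classification in the four-dimensional case}\label{sect:Dim4}

Let $\D_e\cong\HH$, and let $\mathcal{C}$ be its centralizer. By the Double
Centralizer Theorem, $\D=\D_e\otimes_\R\mathcal{C}$, and $\mathcal{C}$ is simple
with center $Z$ and degree $n/2$. It is a graded-division algebra with
$\mathcal{C}_e=\R$ and $\D_t=\D_e\otimes\mathcal{C}_t$.

\begin{theorem}\label{th:dim4}
The isomorphism class (respectively, the equivalence class) of
$(\Gamma,\varphi)$ is determined by the type of $\varphi|_{\D_e}$ and the
corresponding class of $(\mathcal{C},\varphi|_{\mathcal{C}})$. All combinations
occur, and are represented by tensor products. The equivalence classes are:
\[
\begin{array}{lc|ll}
\mathcal{C}&&\varphi|_{\D_e}\text{ symplectic}&\varphi|_{\D_e}\text{ orthogonal}\\
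\hline
\textup{(1-b-$k$)}&k\le3&\textup{(3-a-$k$)}&\textup{(3-a-$(k+3)$)}\\
\textup{(1-a-$k$)}&k\le3&\textup{(3-b-$k$)}&\textup{(3-b-$(k+3)$)}\\
\textup{(1-c-$k$)}&k\le4&\textup{(3-c-$k$)}&\textup{(3-c-$(k+4)$)}\\
\textup{(1-d-$k$)}&k\le4&\textup{(3-d-$k$)}&\textup{(3-d-$(k+4)$)}
\end{array}
\]
The kind of $\varphi$ is that of $\varphi|_{\mathcal{C}}$. For the first kind,
$\varphi$ is orthogonal if and only if its two restrictions have the same
type. The signature is maximal in \textup{(3-a-1)}, \textup{(3-b-1)} and
\textup{(3-c-1)}, and it is $0$ for all other hermitian involutions.
\end{theorem}

\begin{proof}
Involutions, isomorphisms and equivalences respect $\D_e$ and $\mathcal{C}$, so
they are exactly the tensor products of such maps on the two factors. By the
Skolem--Noether Theorem, an involution of $\HH$ is either the standard
conjugation, which is symplectic, or its composite with $\Int(z)$ for a pure
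quaternion $z$. The latter are orthogonal and conjugate to one another.
This gives the classes, and the type follows because traces multiply.

In a suitable quaternion basis, $\varphi|_{\D_e}$ is diagonal, and $\HH$ is
graded by the four lines of this basis. Apply Lemma \ref{lem:sign} to the
product of this grading with that of $\mathcal{C}$. If $\varphi$ is hermitian,
then $\mathcal{C}$ is in case (R) or (U), so the support is an elementary
$2$-group. The character $\chi$ is trivial if and only if it is trivial on
both factors, that is, if and only if $\varphi|_{\D_e}$ is the standard
conjugation and $\mathcal{C}$ has $a=0$.
\end{proof}

\end{document}
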